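\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathop{{}\mathbb{E}}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Existence for doubly nonlinear stochastic equations]{A short existence proof for doubly nonlinear stochastic evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Phase transitions with a nonlinear heat flux and random forcing lead to inclusions of the form
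\[ d(Au)+Bu\,dt\ni F(u)\,dt+G(u)\,dW, \]
where both $A$ and $B$ are multivalued maximal monotone operators. Scarpa and Stefanelli proved that martingale solutions exist, using two successive limit passages and a generalized It\^o formula. We give a short proof of their theorem with one regularization parameter and only the classical It\^o formula. The same smooth energy is evaluated along the approximate solutions and along their limit, and an elementary estimate on its Hessian shows that the two It\^o corrections cancel asymptotically. Several of the original assumptions are relaxed along the way.
\end{abstract}

\maketitle

\section{Introduction}

When a material melts, its internal energy jumps at the transition temperature. If the heat flux is a nonlinear function of the temperature gradient and the heat sources are random, the energy balance becomes
\begin{equation}\label{eq:stefan}
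d\alpha(u)-\operatorname{div}\beta(\nabla u)\,dt\ni F(t,u)\,dt+G(t,u)\,dW .
\end{equation}
Here $u$ is the temperature, $W$ is a Wiener process, and $\alpha$, $\beta$ are maximal monotone graphs. A vertical segment in $\alpha$ accounts for the latent heat, see {\sc Visintin} \cite{Vis}. In variational form, \eqref{eq:stefan} is an instance of
\begin{equation}\label{eq:main}
d(Au)+Bu\,dt\ni F(t,u)\,dt+G(t,u)\,dW,\qquad (Au)(0)\ni v_0 ,
\end{equation}
posed on a Hilbert triplet $V\subset H\subset V^*$, with $A=\partial\varphi:H\to2^H$ and $B:V\to2^{V^*}$ maximal monotone.

Without noise, the theory of \eqref{eq:main} was developed by {\sc Grange \& Mignot} \cite{GM}, {\sc DiBenedetto \& Showalter} \cite{DS}, and {\sc Alt \& Luckhaus} \cite{AL}, among others. With noise and $A$ linear, one is in the variational framework of {\sc Pardoux} \cite{Par} and {\sc Krylov \& Rozovski\u\i} \cite{KR}; see \cite{MSS} for an approach by Yosida approximation. {\sc Barbu \& Da Prato} \cite{BDP} solved the stochastic Stefan problem with $B$ linear, and {\sc Sapountzoglou, Wittbold, \& Zimmermann} \cite{SWZ} treated two nonlinearities with $A$ Lipschitz-continuous. Existence of martingale solutions with both operators multivalued is the main theorem of {\sc Scarpa \& Stefanelli} \cite[Thm.~2.8]{SS}, with the assumptions as amended in \cite{SSerr}. The later papers \cite{SS2,OSS} concern a different class of equations, in which $A$ acts on the time derivative.

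Our purpose is to give a simpler proof of the existence theorem of \cite{SS}. The difficulty is to identify the weak limit of the term $Bu$. Minty's method requires an energy balance for the limit process $v\in Au$. However, the energy $\varphi^*$ is defined on $H$, whereas $v$ is an It\^o process only in $V^*$. In \cite{SS}, $A$ is replaced by $\lambda R+A^\varepsilon$, where $R:V\to V^*$ is the Riesz map and $A^\varepsilon$ is the Yosida approximation. One lets first $\lambda\searrow0$ and then $\varepsilon\searrow0$, each time with a compactness argument, a martingale representation, and a Minty argument. The two limit processes are handled by generalized It\^o formulas \cite[Props.~4.1--4.2]{SS}, which come from a third limit passage. Three asymptotic lemmas on Hessians \cite[Lems.~3.3--3.5]{SS} support these steps.

We use a single parameter and a single energy $\psi_\lambda\in C^2(V^*)$, the potential of $(\lambda R+A^\lambda)^{-1}$. We write the classical It\^o formula for $\psi_\lambda$ along the approximate solution and along the limit process, and subtract. The initial terms cancel, the final terms have the right sign in the limit, and one statement (Proposition~\ref{prop:conv}) shows that both It\^o corrections tend to the same number. The work done in \cite{SS} by the generalized It\^o formulas is thereby reduced to two explicit estimates, Lemmas~\ref{lem:first} and~\ref{lem:second}, each obtained by testing an equation. These estimates also ask less of the data: the compatibility condition between $A$ and $R$ and the regularity $A^{-1}v_0\in V$ are not needed, and the threshold for the exponent in (H5) below drops from $1/3$ to $1/4$.

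Several ingredients are borrowed. The viscous term $\lambda R$ goes back to the deterministic theory \cite{DS}. The energy $\psi_\lambda$ appears in \cite{SS} within the proof of the generalized It\^o formula, and the idea of controlling its Hessian through fractional powers of $R$ is that of \cite{SSerr}. The second bound in Lemma~\ref{lem:first} is a form of the classical estimate for the Tikhonov regularization of a monotone equation. The stochastic integral is identified by approximating its integrand, in the manner of {\sc Bensoussan} \cite{Ben} and {\sc Debussche, Glatt-Holtz, \& Temam} \cite{DGT}. No result of \cite{SS,SSerr} is used in the proof. We do not revisit the separate uniqueness theorem of \cite{SS}, which concerns the case where $A$ or $B$ is linear.

Section~\ref{sec:setting} contains the assumptions and the theorem. The energy $\psi_\lambda$ is studied in Section~\ref{sec:prelim} and its asymptotics in Section~\ref{sec:conv}. We prove the theorem in Section~\ref{sec:exist} and return to \eqref{eq:stefan} in Section~\ref{sec:appl}.

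\section{Setting and statement of the main result}\label{sec:setting}

Fix $T>0$ and a filtered probability space $(\Omega,\cF,(\cF_t)_{t\in[0,T]},\mathbb P)$ satisfying the usual conditions. It carries a cylindrical Wiener process $W=\sum_i b_ie_i$ on a separable Hilbert space $U$ with orthonormal basis $(e_i)$. We identify $W$ with the sequence $(b_i)$ of independent Brownian motions, a random element of the Polish space $C^0([0,T])^{\mathbb N}$.

Let $V\subset H$ be real separable Hilbert spaces with dense and compact embedding, so that $H\subset V^*$ is also dense and compact. We write $|\cdot|$ and $(\cdot,\cdot)$ for the norm and scalar product of $H$, and $\ip{\cdot}{\cdot}$ for the pairing of $V^*$ with $V$. Bounded and Hilbert--Schmidt operators are denoted by $\cL$ and $\cL^2$. There is an orthonormal basis of $H$ made of eigenvectors of the Riesz map $R:V\to V^*$, with eigenvalues $\mu_i>0$. It defines the powers $R^s$, and $\norm{h}_V=|R^{1/2}h|$, $\norm{h}_{V^*}=|R^{-1/2}h|$.

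We number our assumptions as in \cite{SS}.
\begin{description}
\item[(H1)] $A=\partial\varphi$ for a convex lower semicontinuous $\varphi:H\to[0,\infty)$, with $0\in A0$ and $|y|\le C_A(1+|x|)$ whenever $y\in Ax$.
\item[(H2)] For some $c_A>0$, $(y_1-y_2,x_1-x_2)\ge c_A|x_1-x_2|^2$ whenever $y_i\in Ax_i$.
\end{description}
Consequently $a:=A^{-1}$ is a monotone $c_A^{-1}$-Lipschitz map defined on all of $H$, and $a(0)=0$. The Yosida approximation of $A$ is the monotone $\lambda^{-1}$-Lipschitz map $A^\lambda=(\lambda I+a)^{-1}$. Throughout, $\lambda\in(0,1]$.
\begin{description}
\item[(H3)] The map $a$ has a G\^ateaux derivative $Q(z)\in\cL(H,H)$ at every $z\in H$, and $z\mapsto Q(z)h$ is continuous in $H$ for every $h\in H$.
\item[(H4)] If $x_\lambda\wto x$ in $V$ and $A^\lambda x_\lambda\wto y\in Ax$ in $H$ as $\lambda\searrow0$, then $Q(A^\lambda x_\lambda)h\to Q(y)h$ in $H$ for every $h\in H$.
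\item[(H5)] There are $\eta\in(1/4,1/2)$ and a subspace $Z\subset V$, dense in $H$, such that for all $h\in Z$ and $\rho>0$ the set
\[ \{Q(A^\lambda x)h:\ \lambda\in(0,1],\ \norm{x}_V\le\rho\} \]
is bounded in $D(R^\eta)$.
\item[(H6)] $B:V\to2^{V^*}$ is maximal monotone and, for some $C_B,c_B>0$, every $w\in Bx$ satisfies $\norm{w}_{V^*}\le C_B(1+\norm{x}_V)$ and $\ip{w}{x}\ge c_B\norm{x}_V^2$.
\item[(H7)] $F:[0,T]\times H\to H$ is measurable, $F(t,\cdot)$ is Lipschitz-continuous uniformly for almost every $t$, and $F(\cdot,0)\in L^2(0,T;H)$.
\item[(H8)] $G:[0,T]\times H\to\cL^2(U,H)$ is measurable, $G(t,\cdot)$ is Lipschitz-continuous uniformly in $t$, and $G(\cdot,0)$ is bounded.
\item[(H9)] $v_0\in L^q(\Omega,\cF_0;H)$ for some $q>2$.
\end{description}

\begin{remark}[Comparison of the hypotheses]
Assumptions (H2), (H4), and (H6)--(H8) are those of \cite{SS}. Each of the others follows from its counterpart there.
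\begin{itemize}
\item In (H1) we omit the condition $(A^\lambda x,Rx)\ge0$.
\item Assumption (H3) of \cite{SS} includes $Q\in C^0(H;\cL(Y,H))$ for a space $Y$ dense in $H$. This implies our (H3), because $\norm{Q(z)}_{\cL(H,H)}\le c_A^{-1}$.
\item Assumption (H5) of \cite{SS} requires $\eta\in(1/3,1/2)$ and $|R^\eta Q(A^\lambda x)h|\le f(\norm{x}_V)\norm{h}_Z$ with $f$ increasing.
\item In (H9) we omit the conditions on $\varphi^*(v_0)$ and $a(v_0)$.
\end{itemize}
Hence Theorem~\ref{th:main} below contains \cite[Thm.~2.8]{SS}.
\end{remark}

\begin{defin}[Martingale solution]
A \emph{martingale solution} of \eqref{eq:main} consists of a filtered probability space $(\hat\Omega,\hat\cF,(\hat\cF_t),\hat{\mathbb P})$ satisfying the usual conditions, an $(\hat\cF_t)$-cylindrical Wiener process $\hat W$ on $U$, and progressively measurable processes $u,v,w$ with values in $V,H,V^*$, subject to the following requirements. Their paths lie almost surely in $L^2(0,T;V)$, $L^2(0,T;H)\cap C^0([0,T];V^*)$, and $L^2(0,T;V^*)$, respectively; $v(0)$ has the law of $v_0$; $v\in Au$ and $w\in Bu$ a.e.\ in $\hat\Omega\times(0,T)$; and almost surely, for all $t\in[0,T]$,
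\begin{equation}\label{eq:sol}
v(t)+\int_0^tw\,ds=v(0)+\int_0^tF(s,u)\,ds+\int_0^tG(s,u)\,d\hat W\quad\text{in }V^*.
\end{equation}
\end{defin}

\begin{thm}[Existence of martingale solutions]\label{th:main}
Under {\rm(H1)--(H9)} there is a martingale solution of \eqref{eq:main} with
\begin{align*}
&u\in L^q(\hat\Omega;L^\infty(0,T;H)\cap L^2(0,T;V)),\\
&v\in L^q(\hat\Omega;L^\infty(0,T;H)\cap C^0([0,T];V^*)),\\
&w\in L^q(\hat\Omega;L^2(0,T;V^*)).
\end{align*}
\end{thm}

As is customary, a measurable process is said to lie in $L^q(\hat\Omega;L^\infty(0,T;H))$ when its $L^\infty(0,T;H)$-norm has a finite $q$-th moment. Below, $C$ denotes constants independent of $\lambda$.

\section{Preliminary results}\label{sec:prelim}

Subtracting a constant, we assume $\varphi(0)=0$, and we set $\psi:=\varphi^*$. Then $\psi\in C^1(H)$, $D\psi=a$, and $\psi(0)=0$. By (H1) we have $\varphi(x)\le C_A(1+|x|)|x|$. Therefore
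\begin{equation}\label{eq:psi}
0\le\psi(z)\le C|z|^2,\qquad |z|^2\le C(1+\psi(z))\qquad\forall\,z\in H.
\end{equation}
By (H3), $\psi$ is $C^2$ on every affine plane, so $Q(z)$ is symmetric. Moreover, $0\le Q(z)\le c_A^{-1}I$.

The map $\lambda R+A^\lambda:V\to V^*$ is Lipschitz-continuous and strongly monotone, so it has a Lipschitz-continuous monotone inverse $X_\lambda:V^*\to V$. Given $y\in V^*$, in this section we write $x:=X_\lambda(y)$ and $z:=A^\lambda x$. Equivalently, $(x,z)\in V\times H$ solves
\begin{equation}\label{eq:sys}
\lambda Rx+z=y,\qquad x=\lambda z+a(z).
\end{equation}
We define the regularized energy by
\[
\psi_\lambda(y):=\psi(z)+\frac\lambda2|z|^2+\frac\lambda2\norm{x}_V^2 .
\]
Since $|x|\le(1+c_A^{-1})|z|$, it follows from \eqref{eq:psi} that
\begin{equation}\label{eq:coerc}
|x|^2+|z|^2+\lambda\norm{x}_V^2\le C(1+\psi_\lambda(y)).
\end{equation}

\begin{lem}[Smoothness of $\psi_\lambda$]\label{lem:smooth}
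We have $\psi_\lambda\in C^2(V^*)$ and $D\psi_\lambda=X_\lambda$. Let $K_\lambda:=DX_\lambda$ be the Hessian. For $y,h\in V^*$ and $k:=K_\lambda(y)h$ there is $\ell\in H$ such that
\begin{equation}\label{eq:lin}
\lambda Rk+\ell=h,\qquad k=\lambda\ell+Q(z)\ell .
\end{equation}
\end{lem}

\begin{proof}
Put $S(x):=(\lambda I+Q(A^\lambda x))^{-1}$, so that $0\le S(x)\le\lambda^{-1}I$. For $\xi\in H$ we have $(\lambda I+a)(z+tS(x)\xi)=x+t\xi+o(t)$ as $t\to0$. Applying the Lipschitz map $A^\lambda$ shows that $S(x)$ is the G\^ateaux derivative of $A^\lambda$ at $x$. By (H3) and
\[ S(x')-S(x)=S(x')\big(Q(A^\lambda x)-Q(A^\lambda x')\big)S(x), \]
$S$ is continuous for the strong operator topology. As the unit ball of $V$ is relatively compact in $H$, $S$ is continuous in the norm of $\cL(V,H)$. Hence $A^\lambda\in C^1(V;H)$.

By the Lax--Milgram lemma $\lambda R+S(x):V\to V^*$ is an isomorphism, so $X_\lambda\in C^1(V^*;V)$ by the inverse function theorem. Thus $y\mapsto(x,z)\in V\times H$ is $C^1$. Its derivative $(k,\ell)$ in the direction $h$ satisfies \eqref{eq:lin}, as we see by differentiating \eqref{eq:sys}. Finally,
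\[
D\psi_\lambda(y)h=(a(z)+\lambda z,\ell)+\lambda\ip{Rk}{x}=\ip{\ell+\lambda Rk}{x}=\ip{h}{x}.\qedhere
\]
\end{proof}

The next two lemmas are the core of the proof.

\begin{lem}[Energy and gradient bounds]\label{lem:first}
For $y\in H$ we have $\psi_\lambda(y)\le\psi(y)+\frac\lambda2|y|^2$. If moreover $a(y)\in V$, then
\[ \norm{X_\lambda(y)}_V^2\le\norm{a(y)}_V^2+|y|^2 . \]
\end{lem}

\begin{proof}
The convex function $\psi+\frac\lambda2|\cdot|^2$ has gradient $x$ at $z$, and $(y-z,x)=\lambda\norm{x}_V^2$. Hence
\[ \psi(y)+\frac\lambda2|y|^2\ge\psi(z)+\frac\lambda2|z|^2+\lambda\norm{x}_V^2\ge\psi_\lambda(y). \]
If $a(y)\in V$, the monotonicity of $a$ and \eqref{eq:sys} give
\[ 0\le(y-z,a(y)-a(z))=\lambda\ip{Rx}{a(y)-x}+\lambda(y-z,z). \]
Thus $\norm{x}_V^2+|z|^2\le\ip{Rx}{a(y)}+(z,y)$, and the Cauchy--Schwarz inequality in $V\times H$ concludes the proof.
\end{proof}

\begin{lem}[Hessian bounds]\label{lem:second}
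Let $y\in V^*$ and $P:=\lambda I+Q(z)$. As an operator on $H$, $K_\lambda(y)$ is symmetric and
\begin{equation}\label{eq:Kbound}
0\le K_\lambda(y)\le P\le(1+c_A^{-1})I .
\end{equation}
If $h\in H$ and $Ph\in D(R^\eta)$, then
\begin{equation}\label{eq:key}
0\le(Ph,h)-(K_\lambda(y)h,h)\le\lambda^{4\eta-1}|R^\eta Ph|^2 .
\end{equation}
\end{lem}

\begin{proof}
The operator $K_\lambda(y)$ is symmetric because it is a Hessian, and nonnegative because $X_\lambda$ is monotone. Given $h\in H$, take $k,\ell$ as in \eqref{eq:lin} and put $r:=h-\ell=\lambda Rk\in H$. Then $Ph=k+Pr$. By the symmetry of $P$, the number $\delta:=(Ph,h)-(k,h)$ satisfies
\[
\delta=(Ph,r)=(k,r)+(Pr,r)\ge\lambda^{-1}\norm{r}_{V^*}^2+\lambda|r|^2\ge0 .
\]
This proves \eqref{eq:Kbound}. For every eigenvalue $\mu_i$ of $R$,
\[ (\lambda\mu_i)^{-1}+\lambda\ge(\lambda\mu_i)^{-2\eta}\lambda^{1-2\eta}=\lambda^{1-4\eta}\mu_i^{-2\eta}, \]
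so that $\delta\ge\lambda^{1-4\eta}|R^{-\eta}r|^2$. Consequently,
\[
\delta^2=(Ph,r)^2\le|R^\eta Ph|^2\,|R^{-\eta}r|^2\le\lambda^{4\eta-1}|R^\eta Ph|^2\,\delta,
\]
which gives \eqref{eq:key}.
\end{proof}

\section{Convergence of the It\^o corrections}\label{sec:conv}

Given a strictly decreasing sequence $\lambda_n\to0$, we write $\psi_n,X_n,K_n$ for $\psi_{\lambda_n},X_{\lambda_n},K_{\lambda_n}$. The following statement will be applied both to the approximate solutions and to their limit.

\begin{prop}[Convergence of gradients and traces]\label{prop:conv}
Let $\Sigma$ be a finite measure space, and let $y_n:\Sigma\to V^*$ be measurable. Assume that $y_n\to y$ in $V^*$ almost everywhere and that $x_n:=X_n(y_n)$ is bounded in $L^2(\Sigma;V)$. Then $y\in H$ almost everywhere, and
\[ |x_n-a(y)|\to0\ \text{ in measure},\qquad x_n\wto a(y)\ \text{ in }L^2(\Sigma;V). \]
Moreover, if $g_n\to g$ in $L^2(\Sigma;\cL^2(U,H))$, then
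\begin{equation}\label{eq:trace}
\int_\Sigma\Tr\big(g_n^*K_n(y_n)g_n\big)\to\int_\Sigma\Tr\big(g^*Q(y)g\big).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:Kbound}, replacing $g_n$ with $g$ changes the left-hand side of \eqref{eq:trace} by a quantity that tends to zero. We may therefore assume $g_n=g$.

\emph{Step 1: $\Sigma$ is a single point.} Here $(x_n)$ is bounded in $V$. The norm of $A^\lambda x$ does not exceed that of any element of $Ax$ \cite[Prop.~2.6]{Bre}, so $z_n:=A^{\lambda_n}x_n$ is bounded in $H$ by (H1). Also, $z_n=y_n-\lambda_nRx_n\to y$ in $V^*$. Hence $y\in H$ and $z_n\wto y$ in $H$. If $x_n\wto x$ in $V$ along a subsequence, then $a(z_n)=x_n-\lambda_nz_n\to x$ in $H$ along it, and $x=a(y)$ because the graph of $A$ is strongly-weakly closed. Thus
\[ x_n\wto a(y)\ \text{ in }V,\qquad z_n\wto y\ \text{ in }H, \]
and $x_n\to a(y)$ in $H$.

In particular $a(y)\in V$. By Lemma~\ref{lem:first}, $X_\lambda(y)$ is bounded in $V$, so the same reasoning gives $X_\lambda(y)\wto a(y)$ in $V$ and $A^\lambda X_\lambda(y)\wto y$ in $H$ as $\lambda\searrow0$. We can thus apply (H4) to the family equal to $x_n$ for $\lambda=\lambda_n$ and to $X_\lambda(y)$ otherwise. It yields $Q(z_n)h\to Q(y)h$ for all $h\in H$.

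For $h\in Z\subset V\subset D(R^\eta)$, the sequence $R^\eta(\lambda_nh+Q(z_n)h)$ is bounded in $H$ by (H5). Since $4\eta>1$, estimate \eqref{eq:key} gives
\[ (K_n(y_n)h,h)\to(Q(y)h,h). \]
By \eqref{eq:Kbound} and the density of $Z$, this holds for all $h\in H$. We take $h=ge_i$ and sum over $i$; dominated convergence gives \eqref{eq:trace}.

\emph{Step 2: the general case.} By Fatou's lemma, at almost every point some subsequence of $(x_n)$ is bounded in $V$. Hence $y\in H$ almost everywhere, by Step~1. Put
\[ d_n:=|x_n-a(y)|+\big|\Tr\big(g^*(K_n(y_n)-Q(y))g\big)\big| \]
and fix $\rho>0$. Applying Step~1 at each point, along the indices for which $\norm{x_n}_V\le\rho$, we obtain $d_n1_{\{\norm{x_n}_V\le\rho\}}\to0$ almost everywhere. The set $\{\norm{x_n}_V>\rho\}$ has measure at most $C\rho^{-2}$, so $d_n\to0$ in measure. This identifies every weak cluster point of $(x_n)$ in $L^2(\Sigma;V)$ as $a(y)$. It also gives \eqref{eq:trace}, since the traces are dominated by $C\norm{g}_{\cL^2(U,H)}^2$.
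\end{proof}

\section{Existence of martingale solutions: Proof of Theorem \ref{th:main}}\label{sec:exist}

The classical It\^o formula holds for every twice continuously Fr\'echet-differentiable function on a separable Hilbert space, see for instance \cite[Thm.~2.4]{BNVW}. For $\psi_\lambda\in C^2(V^*)$ it reads as follows. Let $dy+w\,dt=f\,dt+g\,dW$ in $V^*$, where $y(0)$ is $\cF_0$-measurable and $w,f,g$ are progressively measurable with square-integrable paths in $V^*$, $H$, $\cL^2(U,H)$. Then, almost surely for all $t$,
\begin{multline}\label{eq:ito}
\psi_\lambda(y(t))+\int_0^t\ip{w-f}{X_\lambda(y)}\,ds\\
=\psi_\lambda(y(0))+\frac12\int_0^t\Tr\big(g^*K_\lambda(y)g\big)\,ds+\int_0^t(X_\lambda(y),g\,dW).
\end{multline}

\subsection{The approximated problem}
Let $B_\lambda:=(\lambda R^{-1}+B^{-1})^{-1}:V\to V^*$ be the Yosida approximation of $B$, which is Lipschitz-continuous. If $w=B_\lambda x$ and $j:=x-\lambda R^{-1}w$, then
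\begin{equation}\label{eq:yosB}
w\in Bj,\qquad\ip{w}{x}=\ip{w}{j}+\lambda\norm{w}_{V^*}^2 .
\end{equation}
By (H6), $\ip{w}{x}\ge c_B\norm{j}_V^2$ and $\norm{x}_V+\norm{w}_{V^*}\le C(1+\norm{j}_V)$. Hence
\begin{equation}\label{eq:coercB}
\ip{B_\lambda x}{x}\ge0,\qquad\norm{x}_V^2+\norm{B_\lambda x}_{V^*}^2\le C(1+\ip{B_\lambda x}{x}).
\end{equation}
We consider the equation
\begin{equation}\label{eq:app}
dv_\lambda+w_\lambda\,dt=f_\lambda\,dt+g_\lambda\,dW,\qquad v_\lambda(0)=v_0,
\end{equation}
with the notation
\begin{equation}\label{eq:defs}
\begin{gathered}
u_\lambda:=X_\lambda(v_\lambda),\qquad z_\lambda:=A^\lambda u_\lambda,\qquad w_\lambda:=B_\lambda u_\lambda,\\
f_\lambda:=F(\cdot,u_\lambda),\qquad g_\lambda:=G(\cdot,u_\lambda).
\end{gathered}
\end{equation}
This is a stochastic differential equation in $V^*$ with Lipschitz coefficients. The usual fixed-point argument \cite[Ch.~7]{DPZ} gives a unique adapted solution $v_\lambda\in L^q(\Omega;C^0([0,T];V^*))$.

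\begin{lem}[A priori estimates]\label{lem:est}
For all $\lambda\in(0,1]$ and $s,t\in[0,T]$,
\begin{align}
&\E\sup_{[0,T]}\big(\psi_\lambda(v_\lambda)+|u_\lambda|^2+|z_\lambda|^2+\lambda\norm{u_\lambda}_V^2\big)^{q/2}\le C,\label{eq:est1}\\
&\E\norm{u_\lambda}_{L^2(0,T;V)}^q+\E\norm{w_\lambda}_{L^2(0,T;V^*)}^q\le C,\label{eq:est2}\\
&\E\norm{v_\lambda(t)-v_\lambda(s)}_{V^*}^q\le C|t-s|^{q/2}.\label{eq:est3}
\end{align}
\end{lem}

\begin{proof}
Put $\Phi(t):=1+\sup_{[0,t]}\psi_\lambda(v_\lambda)$. Since $D\psi_\lambda$ is Lipschitz-continuous, $\psi_\lambda$ grows at most quadratically on $V^*$, and so $\E\Phi(T)^{q/2}<\infty$. By \eqref{eq:coerc}, (H7), and (H8),
\[ |u_\lambda|^2+\norm{g_\lambda}_{\cL^2(U,H)}^2\le C\Phi,\qquad(f_\lambda,u_\lambda)\le|F(\cdot,0)|^2+C\Phi . \]
By Lemma~\ref{lem:first} and \eqref{eq:psi}, $\psi_\lambda(v_0)\le C|v_0|^2$. We insert these bounds and \eqref{eq:Kbound} into \eqref{eq:ito} with $y=v_\lambda$. As $\ip{w_\lambda}{u_\lambda}\ge0$, we find
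\[
\Phi(t)+\int_0^t\ip{w_\lambda}{u_\lambda}\,ds\le C\Big(1+|v_0|^2+\int_0^t\Phi\,ds+\sup_{[0,t]}|N|\Big),
\]
where $N:=\int_0^\cdot(u_\lambda,g_\lambda\,dW)$. The quadratic variation of $N$ at time $t$ is at most $C\Phi(t)\int_0^t\Phi\,ds$. For every $\varepsilon>0$, the Burkholder--Davis--Gundy, Young, and H\"older inequalities then give
\[ \E\sup_{[0,t]}|N|^{q/2}\le\varepsilon\E\Phi(t)^{q/2}+C_\varepsilon\int_0^t\E\Phi^{q/2}\,ds . \]
Taking moments of order $q/2$, choosing $\varepsilon$ small, and using Gronwall's lemma, we bound $\Phi(T)+\int_0^T\ip{w_\lambda}{u_\lambda}\,ds$ in $L^{q/2}(\Omega)$. Now \eqref{eq:est1} and \eqref{eq:est2} follow from \eqref{eq:coerc} and \eqref{eq:coercB}. To obtain \eqref{eq:est3}, apply the Cauchy--Schwarz inequality to the drift in \eqref{eq:app} and the Burkholder--Davis--Gundy inequality to the stochastic integral.
\end{proof}

\subsection{Passage to the limit as $\lambda\searrow0$}
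We fix a sequence $\lambda_n\searrow0$ and replace the index $\lambda_n$ by $n$. Subsequences are not relabeled.

\medskip\noindent{\bf Compactness.}
Since $v_n-z_n=\lambda_nRu_n$, estimate \eqref{eq:est1} gives
\begin{equation}\label{eq:vz}
\E\sup_{[0,T]}\norm{v_n-z_n}_{V^*}^q\le C\lambda_n^{q/2}\to0 .
\end{equation}
For each $t$ the sequence $(z_n(t))$ is tight in $V^*$, by \eqref{eq:est1} and the compactness of $H\subset V^*$. By \eqref{eq:vz}, so is $(v_n(t))$. As $q>2$, estimate \eqref{eq:est3} and Kolmogorov's continuity theorem bound a H\"older seminorm of $v_n$ in $L^q(\Omega)$. By the Arzel\`a--Ascoli theorem, $(v_n)$ is therefore tight in $C^0([0,T];V^*)$.

The theorems of Prokhorov and Skorokhod provide a subsequence and, on a complete probability space $\hat\Omega$, copies $(v_n,W_n)$ of the pairs $(v_n,W)$ such that
\[ (v_n,W_n)\to(v,\hat W)\quad\text{in }C^0([0,T];V^*)\times C^0([0,T])^{\mathbb N},\ \text{almost surely}. \]
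From now on we work on $\hat\Omega$, keep the symbol $\E$, and put $\Sigma:=\hat\Omega\times(0,T)$. We define $u_n,z_n,w_n,f_n,g_n$ from the new $v_n$ by \eqref{eq:defs}. Lemma~\ref{lem:est} and \eqref{eq:vz} remain valid, and $v(0)$ has the law of $v_0$.

Along a further subsequence, $z_n\to v$ in $C^0([0,T];V^*)$ almost surely. Extend $\psi$ by $+\infty$ to $V^*\setminus H$. Its sublevel sets are weakly compact in $H$ by \eqref{eq:psi}, hence closed in $V^*$. Since $\psi(z_n)\le\psi_n(v_n)$, almost surely
\begin{equation}\label{eq:lsc}
\psi(v(t))\le\liminf_{n\to\infty}\psi_n(v_n(t))\qquad\forall\,t\in[0,T].
\end{equation}
Fatou's lemma, \eqref{eq:est1}, and \eqref{eq:psi} now yield $\E\sup_{[0,T]}|v|^q<\infty$. After discarding a null set, $v$ is $H$-valued. We set $u:=a(v)$, so that $v\in Au$ and $\E\sup_{[0,T]}|u|^q<\infty$.

By \eqref{eq:est2}, Proposition~\ref{prop:conv} applies to $y_n=v_n$. In particular $|u_n-u|\to0$ in measure, and hence in $L^2(\Sigma)$ by \eqref{eq:est1} and $q>2$. With $f:=F(\cdot,u)$ and $g:=G(\cdot,u)$, we thus have
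\begin{equation}\label{eq:strong}
u_n\to u,\ \ f_n\to f\ \text{ in }L^2(\Sigma;H),\qquad g_n\to g\ \text{ in }L^2(\Sigma;\cL^2(U,H)).
\end{equation}
By \eqref{eq:est2}, along a last subsequence and for some $w$,
\begin{equation}\label{eq:weak}
u_n\wto u\ \text{ in }L^q(\hat\Omega;L^2(0,T;V)),\qquad w_n\wto w\ \text{ in }L^q(\hat\Omega;L^2(0,T;V^*)).
\end{equation}
So $u,v,w$ have the integrability stated in the theorem.

\medskip\noindent{\bf The limit equation.}
Let $(\hat\cF_t)$ be the usual augmentation of the filtration generated by $(v,\hat W)$. The increments of $W_n$ after a time $s$ are independent of the restriction of $(v_n,W_n)$ to $[0,s]$. This property passes to the limit and, by continuity of paths, to the augmented filtration. Thus $\hat W$ is an $(\hat\cF_t)$-cylindrical Wiener process. The process $v$ is continuous and adapted in $V^*$, and Borel subsets of $H$ are Borel in $V^*$. Hence $v$ and $u$ are progressively measurable in $H$, and $f$ and $g$ are progressively measurable as well.

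Let $\cG:=L^2(0,T;\cL^2(U,H))$ and $m\in\mathbb N$. For $\gamma\in\cG$ we define a step function $\Pi_m\gamma$ on the partition of $[0,T]$ into $m$ equal intervals. It vanishes on the first interval. On each later one it is the mean of $\gamma$ over the preceding interval, composed with the projection onto $\operatorname{span}\{e_1,\dots,e_m\}$. The $\Pi_m$ are linear contractions of $\cG$ which converge strongly to the identity. Fix $t\in[0,T]$. The integral
\[ I_m(\gamma,W):=\int_0^t\Pi_m\gamma\,dW \]
is a finite sum, and is a continuous function of $(\gamma,W)\in\cG\times C^0([0,T])^{\mathbb N}$.

Put $M_n:=v_n(t)-v_n(0)+\int_0^t(w_n-f_n)\,ds$, and define $M$ in the same way from $v,w,f$. Then
\[
\E\norm{M_n-I_m(g_n,W_n)}_{V^*}^2\le C\E\norm{g_n-\Pi_mg_n}_{\cG}^2 ,
\]
with $C$ independent of $m$ and $n$. Indeed, both sides depend only on the law of $(v_n,W_n)$, and on the original space the inequality follows from \eqref{eq:app} and the It\^o isometry. As $n\to\infty$, we have $M_n\wto M$ in $L^2(\hat\Omega;V^*)$. The sequence $I_m(g_n,W_n)$ is then bounded in this space. It converges to $I_m(g,\hat W)$ in probability, and hence weakly. By lower semicontinuity and \eqref{eq:strong},
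\[ \E\norm{M-I_m(g,\hat W)}_{V^*}^2\le C\E\norm{g-\Pi_mg}_{\cG}^2 . \]
Letting $m\to\infty$ gives $M=\int_0^tg\,d\hat W$. By continuity in $t$, equation \eqref{eq:sol} follows.

In particular, $\int_0^\cdot w\,ds$ is adapted and continuous. The limit of its backward difference quotients with step $1/m$, set to zero where it does not exist, is progressively measurable and equals $w$ almost everywhere. We take it as $w$. We also set $u$ to zero on the progressively measurable null set $\{u\notin V\}$, which makes it a progressively measurable $V$-valued process.

\medskip\noindent{\bf Identification of $Bu$.}
It remains to prove that $w\in Bu$. We take expectations in \eqref{eq:ito}, with $\lambda=\lambda_n$ and $t=T$, first for \eqref{eq:app} and then for \eqref{eq:sol}:
\begin{align*}
\E\psi_n(v_n(T))+\int_\Sigma\ip{w_n-f_n}{u_n}&=\E\psi_n(v_0)+\frac12\int_\Sigma\Tr\big(g_n^*K_n(v_n)g_n\big),\\
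\E\psi_n(v(T))+\int_\Sigma\ip{w-f}{X_n(v)}&=\E\psi_n(v_0)+\frac12\int_\Sigma\Tr\big(g^*K_n(v)g\big).
\end{align*}
The first identity is obtained on the original space and involves only the law of $v_n$. Both stochastic integrals have mean zero, because the square roots of their quadratic variations are integrable. For the first this follows from \eqref{eq:est1}. For the second it follows from $|X_n(v)|\le C(1+|v|)$, a consequence of \eqref{eq:coerc} and Lemma~\ref{lem:first}.

By Lemma~\ref{lem:first}, $\norm{X_n(v)}_V^2\le\norm{u}_V^2+|v|^2\in L^1(\Sigma)$. So Proposition~\ref{prop:conv} applies to the constant sequence $y_n=v$ as well as to $y_n=v_n$. The two trace terms therefore have the same limit, and $X_n(v)\wto u$ in $L^2(\Sigma;V)$. For the final energies, Lemma~\ref{lem:first}, \eqref{eq:lsc}, and Fatou's lemma give
\[ \limsup_{n\to\infty}\E\psi_n(v(T))\le\E\psi(v(T))\le\liminf_{n\to\infty}\E\psi_n(v_n(T)). \]
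Finally, $\int_\Sigma(f_n,u_n)\to\int_\Sigma(f,u)$ by \eqref{eq:strong}. Subtracting the two identities, we conclude that
\begin{equation}\label{eq:limsup}
\limsup_{n\to\infty}\int_\Sigma\ip{w_n}{u_n}\le\int_\Sigma\ip{w}{u}.
\end{equation}

Put $j_n:=u_n-\lambda_nR^{-1}w_n$. By \eqref{eq:yosB}, \eqref{eq:weak}, and \eqref{eq:limsup}, we have $w_n\in Bj_n$ almost everywhere and
\[
j_n\wto u\ \text{ in }L^2(\Sigma;V),\quad w_n\wto w\ \text{ in }L^2(\Sigma;V^*),\quad\limsup_{n\to\infty}\int_\Sigma\ip{w_n}{j_n}\le\int_\Sigma\ip{w}{u}.
\]
The operator induced pointwise by $B$ from $L^2(\Sigma;V)$ to $L^2(\Sigma;V^*)$ is maximal monotone \cite[Ex.~2.3.3]{Bre}. For a sequence in a maximal monotone graph, these three properties imply that the limit lies in the graph \cite[Prop.~2.5]{Bre}. Hence $w\in Bu$ almost everywhere, and Theorem~\ref{th:main} is proved.\qed

\section{Application}\label{sec:appl}

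We illustrate on \eqref{eq:stefan} what is gained by the lower exponent in (H5). Let $\OO\subset\mathbb R^d$ be a bounded smooth domain, $V=H^1_0(\OO)$, $H=L^2(\OO)$, and $R=-\Delta$. It is standard that $Bu=-\operatorname{div}\beta(\nabla u)$ satisfies (H6) if $\beta$ is maximal monotone, linearly bounded, and such that $\zeta\cdot\xi\ge c|\xi|^2$ for some $c>0$ and all $\zeta\in\beta(\xi)$.

Let $A$ be induced pointwise by a maximal monotone graph $\alpha$ on $\mathbb R$ which is strongly monotone and linearly bounded, with $0\in\alpha(0)$ and $\alpha^{-1}\in C^1(\mathbb R)$. Then (H1) and (H2) hold, and (H3) follows by dominated convergence. Suppose in addition that
\[ (\alpha^{-1})'=\kappa\circ\alpha^{-1}, \]
where $\kappa$ is bounded and H\"older-continuous with exponent $\theta\in(1/2,1]$. Thus $Q(z)$ is the multiplication by $\kappa(a(z))$. In the situation of (H4) we have $a(A^\lambda x_\lambda)=x_\lambda-\lambda A^\lambda x_\lambda\to a(y)$ in $H$, so (H4) also follows by dominated convergence.

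To check (H5), let $\norm{x}_V\le\rho$ and extend $j:=a(A^\lambda x)=(I+\lambda\alpha)^{-1}(x)$ by zero outside $\OO$. The scalar resolvent is $1$-Lipschitz and vanishes at zero, so $\norm{j}_V\le\rho$. For $\xi\in\mathbb R^d$, H\"older's inequality gives
\[
\norm{\kappa(j(\cdot+\xi))-\kappa(j)}_{L^2(\mathbb R^d)}\le C\norm{j(\cdot+\xi)-j}_{L^2(\mathbb R^d)}^\theta\le C\rho^\theta|\xi|^\theta .
\]
Fix $s\in(1/2,\theta)$ and $h\in Z:=C_c^\infty(\OO)$. The functions $\kappa(j)h$ are then bounded in $H^s(\mathbb R^d)$ and supported in a fixed compact subset of $\OO$. They are therefore bounded in $D(R^{s/2})$, which is (H5) with $\eta=s/2>1/4$. For $F$, $G$, $v_0$ as in (H7)--(H9), Theorem~\ref{th:main} provides a martingale solution of \eqref{eq:stefan} with homogeneous Dirichlet conditions.

For a Stefan-type example, take $(\alpha^{-1})'(r)=\min\{(|r|-1)_+^{p-1},1\}$, so that $\alpha(0)=[-1,1]$. Then $\kappa(r)=\min\{(p|r|)^{1-1/p},1\}$ and $\theta=1-1/p$. Every $p>2$ is covered, whereas the same computation yields $\eta>1/3$ only for $p>3$.

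\begin{thebibliography}{99}

\bibitem{AL} H.~W. Alt and S.~Luckhaus. Quasilinear elliptic-parabolic differential equations. \emph{Math. Z.}, 183:311--341, 1983.

\bibitem{BDP} V.~Barbu and G.~Da~Prato. The two phase stochastic Stefan problem. \emph{Probab. Theory Related Fields}, 124:544--560, 2002.

\bibitem{Ben} A.~Bensoussan. Stochastic Navier--Stokes equations. \emph{Acta Appl. Math.}, 38:267--304, 1995.

\bibitem{Bre} H.~Brezis. \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}. North-Holland, Amsterdam, 1973.

\bibitem{BNVW} Z.~Brze\'zniak, J.~M.~A.~M. van Neerven, M.~C. Veraar, and L.~Weis. It\^o's formula in UMD Banach spaces and regularity of solutions of the Zakai equation. \emph{J. Differential Equations}, 245:30--58, 2008.

\bibitem{DPZ} G.~Da~Prato and J.~Zabczyk. \emph{Stochastic equations in infinite dimensions}. Cambridge University Press, second edition, 2014.

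\bibitem{DGT} A.~Debussche, N.~Glatt-Holtz, and R.~Temam. Local martingale and pathwise solutions for an abstract fluids model. \emph{Phys. D}, 240:1123--1144, 2011.

\bibitem{DS} E.~DiBenedetto and R.~E. Showalter. Implicit degenerate evolution equations and applications. \emph{SIAM J. Math. Anal.}, 12:731--751, 1981.

\bibitem{GM} O.~Grange and F.~Mignot. Sur la r\'esolution d'une \'equation et d'une in\'equation paraboliques non lin\'eaires. \emph{J. Funct. Anal.}, 11:77--92, 1972.

\bibitem{KR} N.~V. Krylov and B.~L. Rozovski\u\i. Stochastic evolution equations. \emph{J. Soviet Math.}, 16:1233--1277, 1981.

\bibitem{MSS} C.~Marinelli, L.~Scarpa, and U.~Stefanelli. An alternative proof of well-posedness of stochastic evolution equations in the variational setting. arXiv:2009.09700.

\bibitem{OSS} C.~Orrieri, L.~Scarpa, and U.~Stefanelli. Weak stability by noise for approximations of doubly nonlinear evolution equations. \emph{J. Math. Pures Appl.}, 209:103866, 2026.

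\bibitem{Par} E.~Pardoux. \emph{\'Equations aux d\'eriv\'ees partielles stochastiques non lin\'eaires monotones}. PhD thesis, Universit\'e Paris XI, 1975.

\bibitem{SWZ} N.~Sapountzoglou, P.~Wittbold, and A.~Zimmermann. On a doubly nonlinear PDE with stochastic perturbation. \emph{Stoch. Partial Differ. Equ. Anal. Comput.}, 7:297--330, 2019.

\bibitem{SS} L.~Scarpa and U.~Stefanelli. Doubly nonlinear stochastic evolution equations. \emph{Math. Models Methods Appl. Sci.}, 30:991--1031, 2020. Our numbering refers to the version of arXiv:1905.11294 that incorporates \cite{SSerr}.

\bibitem{SSerr} L.~Scarpa and U.~Stefanelli. Erratum: Doubly nonlinear stochastic evolution equations. \emph{Math. Models Methods Appl. Sci.}, 2022. doi:10.1142/S0218202522920014.

\bibitem{SS2} L.~Scarpa and U.~Stefanelli. Doubly nonlinear stochastic evolution equations II. \emph{Stoch. Partial Differ. Equ. Anal. Comput.}, doi:10.1007/s40072-021-00229-3; arXiv:2009.08209.

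\bibitem{Vis} A.~Visintin. \emph{Models of phase transitions}. Birkh\"auser, Boston, 1996.

\end{thebibliography}

\end{document}
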